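\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\title[Tropicalized theta functions of low level]{Tropicalized theta functions of low level:\\ the theorems of Lefschetz, Ohbuchi and Kummer}
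\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theta functions of the square of an ample line bundle on a non-Archimedean abelian variety tropicalize its skeleton unimodularly, and that those of the cube do so faithfully. The best previous bound grew factorially with the dimension. We determine the fibers for the square, which gives a tropical Ohbuchi theorem and embeds indecomposable tropical Kummer varieties of every dimension. We also prove a sharp interpolation theorem on the whole Berkovich space. As an application, every piecewise integral affine function on the skeleton with constants in the value group is the tropicalization of a cancellation-free rational expression in theta functions of level three. The reduction type is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Fix an abelian variety $A$ over an algebraically closed field $K$, complete for a nontrivial non-Archimedean absolute value, and an ample line bundle $L_A$ on $A$. The Berkovich space $A^\an$ has a canonical retraction $\tau$ onto a real torus $\Sigma$, its \emph{skeleton}, and $L_A$ makes $\Sigma$ a polarized tropical abelian variety. In the simplest case $A$ has toric reduction and $L_A$ is principal. The periods of $A$ are then given by a symmetric pairing $t\colon M\times M\to K^\times$ on a lattice $M$. After a translation, the sections of $L_A^{\otimes d}$, or theta functions of \emph{level} $d$, have the basis
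\begin{equation*}\tag{*}
 f_b=\sum_{m\in M}t(m,m)^{d/2}\,t(m,b)\,\chi^{b+dm},
\end{equation*}
where $b$ runs over representatives of $M/dM$. If $[\cdot,\cdot]=-\log|t|$, the valuations of these series along the skeleton are
\begin{equation*}\tag{**}
 \theta_b(v)=\min_{m\in M}\big\{\tfrac d2[m,m]+[m,b]+\ang{b+dm,v}\big\}.
\end{equation*}

Foster, Rabinoff, Shokrieh and Soto \cite[Theorems~A and~B]{FRSS} established the passage from (*) to (**) for every reduction type: theta functions tropicalize to tropical theta functions. Their Theorem~C lifts a difference of two tropical theta functions to a rational function on $A$, provided that both functions lift. Their purpose was to build maps on $\Sigma$ with good properties. The main ones are being \emph{unimodular}, that is, preserving integral structures, and being \emph{faithful}, that is, unimodular and injective.

The strongest results in this direction are due to Kawaguchi and Yamaki. They proved that every concave tropical theta function for $L_A$ with constants in the value group lifts. They also proved that the tropicalized theta functions of level $d$ give an injective map for $d\ge3$, and a faithful one for
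\[ d\ge\max\{3,\,2(n-1)!\},\qquad n=\dim\Sigma \]
\cite[Theorems~1.1 and~1.6]{KY1}. In level two they embedded the tropical Kummer surface of an indecomposable principally polarized tropical abelian surface \cite[Theorems~1.1 and~1.3]{KY2}.

Here we settle these questions in every level $d\ge2$ and every dimension. Let $s$ be the number of indecomposable principally polarized direct factors of the polarized torus $\Sigma$. The group $G=\{\pm1\}^s$ acts on $\Sigma$ by a point reflection in each of these factors; see \S\ref{ss:components}.

\begin{thmA}
The theta functions of level $d$ tropicalize $\Sigma$ unimodularly for all $d\ge2$, and faithfully for all $d\ge3$. For $d=2$ the fibers are exactly the orbits of $G$.
\end{thmA}

The precise statement is Theorem~\ref{thm:A}, which also covers tensor products of different ample bundles and some primitive bundles. Both bounds are optimal in every dimension, as a principal polarization shows. Level two is faithful exactly when $s=0$, which is the analogue of Ohbuchi's theorem \cite{Oh}. For an indecomposable principal polarization of $\Sigma$, level two embeds the tropical Kummer variety.

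Our second result concerns the valuations of theta functions at all points of $A^\an$, not only along $\Sigma$. It refers to a \emph{theta basis}, the general form of (*).

\begin{thmB}
Let $k\ge1$, and let $z_0,\dots,z_k\in A^\an$ have distinct images in $\Sigma$. For a tensor product of $k+2$ ample line bundles, some $k+1$ members of a theta basis have a tropically nonsingular matrix of valuations at $z_0,\dots,z_k$. If $k\ge2$, then $L_A^{\otimes(k+1)}$ has this property for all such points if and only if $\Sigma$ has no principally polarized direct factor of dimension one.
\end{thmB}

This is proved in Theorems~\ref{thm:sep} and~\ref{thm:B}. Its classical model is the theorem of Bauer and Szemberg on higher order embeddings \cite{BS2}. For $k=1$ it shows that the valuations of the level-three theta functions at any $z\in A^\an$ determine $\tau(z)$.

Lastly, we remove the lifting hypothesis from \cite[Theorem~C]{FRSS} and find the level that is needed.

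\begin{thmC}
A function on $\Sigma$ is the tropicalization of a nonzero rational function on $A$ if and only if it is piecewise integral affine with constants in the value group. The rational function can then be taken to be a cancellation-free quotient of polynomials in theta functions of level three. Level two suffices exactly for the $G$-invariant functions.
\end{thmC}

Theorem~\ref{thm:C} gives the exact formulation. The first assertion is in the spirit of \cite{BR,DHLY}; the main new content is the level.

Unimodularity comes from a connectedness argument (\S\ref{sec:trop}). Theorem~B comes from applying Kneser's sumset theorem to periodic power diagrams (\S\ref{sec:sep}). The hardest case is level two (\S\ref{sec:two}), where we must replace the irreducibility of the theta divisor by a rigidity theorem for the distance to a lattice. The infinitesimal form of that theorem is a result of Magazinov \cite{Mag}. We return to $A$ in \S\ref{sec:na} and \S\ref{sec:rat}.

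\subsection{Notation}
We write $\val=-\log|\cdot|$, $\Gamma=\val(K^\times)$, and $R$ for the valuation ring. The group $\Gamma$ is divisible and the residue field is infinite. Throughout, $M$ and $N$ are dual lattices of rank $n\ge1$, with pairing $\ang{\cdot,\cdot}\colon M_\R\times N_\R\to\R$.

A continuous function on $N_\R$ is \emph{piecewise integral affine} if it has the form $\ang{u,\cdot}+\gamma$, with $u\in M$, on each member of a locally finite cover by $n$-dimensional polyhedra. It is \emph{$\Gamma$-rational} if all the constants $\gamma$ lie in $\Gamma$. A square matrix $(w_{ij})$ over $\R\cup\{\infty\}$ is \emph{tropically nonsingular} if the minimum of $\sum_iw_{i\pi(i)}$ over permutations $\pi$ is finite and attained only once. Adding a constant to a row or a column does not affect this property.

\section{Tropical theta functions and unimodularity}\label{sec:trop}

This section introduces the map defined by a complete system of tropical theta functions, and proves that it is unimodular from level two onward.

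\subsection{The tropical theta map}
Let $\Sigma=N_\R/M'$, where $M'\subset N_\R$ is a lattice. A \emph{polarization} is a linear map $\lambda\colon N_\R\to M_\R$ such that $\lambda M'\subset M$ and $Q(v,w)=\ang{\lambda v,w}$ is symmetric and positive definite. We write $Q(v)=Q(v,v)$. A \emph{datum} is a pair $(\lambda,\ell)$ consisting of a polarization and an element $\ell\in M_\R$. Put $c_{\trop}(m)=\frac12Q(m)+\ang{\ell,m}$. For $b\in M$ set
\begin{equation}\label{eq:theta}
 \theta_b(v)=\min_{m\in M'}\big\{c_{\trop}(m)+\ang{b,m}+\ang{b+\lambda m,v}\big\}.
\end{equation}
These are the standard tropical theta functions of \cite{MZ,Su,KY1}.

We will use the $M'$-periodic functions of $v$ given by
\[ F(v)=\min_{\alpha\in v+M'}\tfrac12Q(\alpha),\qquad
 \Theta(y,v)=\min_{\alpha\in v+M'}\big\{\tfrac12Q(\alpha)+\ang{y,\alpha}\big\}\quad(y\in M_\R). \]
Completing the square gives
\begin{equation}\label{eq:square}
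 \theta_b(v)=\Theta(b+\ell,v)-\tfrac12Q(v)-\ang{\ell,v},\qquad
 \Theta(\lambda a,v)=F(v+a)-\tfrac12Q(a).
\end{equation}
Thus, with $o=-\lambda^{-1}\ell$,
\begin{equation}\label{eq:F}
 \theta_b(v)=F(v-o+\lambda^{-1}b)+(\text{a function of }b)+(\text{a function of }v).
\end{equation}

Let $\cV$ be the Voronoi cell of $(M',Q)$, and let
\[ P=\lambda\cV=\{y\in M_\R:\ 2\ang{y,m}\le Q(m)\text{ for all }m\in M'\}. \]
The translates of $P$ by $\lambda M'$ tile $M_\R$. A vector $\alpha$ attains the minimum in $\Theta(y,v)$ exactly when $y+\lambda\alpha\in P$. We define
\[ \mu(\lambda)=\min\{\rho>0:\ \rho P+M=M_\R\}, \]
so that $\mu(\lambda)\le1$ and $\mu(d\lambda)=\mu(\lambda)/d$.

\begin{defn}
Fix a set $\cB$ of representatives of $M/\lambda M'$. The \emph{tropical theta map} of $(\lambda,\ell)$ is $\varphi=(\theta_b)_{b\in\cB}\colon\Sigma\to\R^\cB/\R\mathbf 1$. It is \emph{unimodular} if, on each $n$-dimensional domain of linearity, its linear part embeds $N$ as a direct summand of $\Z^\cB/\Z\mathbf 1$. It is \emph{faithful} if it is also injective.
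\end{defn}

Unimodularity says that on each such domain the differences of the slopes of the $\theta_b$ generate $M$. By \eqref{eq:square}, the function $y\mapsto\Theta(y,w)-\Theta(y,v)$ is $\lambda M'$-periodic, and $\varphi(v)=\varphi(w)$ if and only if it is constant on $\ell+M$.

\subsection{Principal components}\label{ss:components}
The Euclidean lattice $(M',Q)$ is uniquely an orthogonal direct sum of indecomposable lattices $M'_i$ \cite{Kn1}. We call their spans $V_i$ the \emph{components} of $\lambda$, and write $\pr_i$ for the orthogonal projections. Then $F=\sum_iF_i\circ\pr_i$, where $F_i=F|_{V_i}$.

A component is \emph{principal} if $\pr_i(\lambda^{-1}M)=M'_i$. This means that $V_i/M_i'$ is a principally polarized direct factor of $(\Sigma,\lambda)$. We let $G$ be the group generated by the involutions $v\mapsto v-2\pr_i(v-o)$ of $\Sigma$, for $V_i$ principal.

\subsection{Unimodularity}
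\begin{lem}\label{lem:generate}
Let $K_1,K_2\subset M_\R$ be compact sets with $K_1+M=K_2+M=M_\R$, and let $y\in M_\R$. Then the differences of elements of $S=M\cap(y+K_1+K_2)$ generate $M$.
\end{lem}

\begin{proof}
Put $X=y+K_2$. Suppose that $u,u'\in M$ and $p\in(X+u)\cap(X+u')$. Choose $u''\in M$ with $p\in u''-K_1$. Then $u''-u$ and $u''-u'$ lie in $S$, so $u-u'\in S-S$. The sets $X+u$ form a locally finite closed cover of the connected space $M_\R$. Hence any two of them are joined by a chain in which consecutive members meet.
\end{proof}

\begin{thm}\label{thm:unimod}
If $\lambda$ is a sum of two polarizations, or if $\mu(\lambda)\le\frac12$, then $\varphi$ is unimodular.
\end{thm}

\begin{proof}
At an interior point $v$ of a common domain of linearity of the $\theta_b$, each minimum \eqref{eq:theta} is attained once. The slopes of the $\theta_b$ at $v$ are therefore exactly the $u\in M$ with $u+\ell+\lambda v\in P$. If $\lambda=\lambda_1+\lambda_2$, the defining inequalities give $P\supset P_1+P_2$ for the corresponding polytopes, and we apply Lemma~\ref{lem:generate} with $K_i=P_i$. If $\mu(\lambda)\le\frac12$, we apply it with $K_1=K_2=\frac12P$.
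\end{proof}

\begin{eg}\label{eg:primitive}
Take $N_\R=M_\R=\R^n$, $\lambda=\mathrm{id}$, $M'=\Z^n$ and $M=\Z^n+\Z(e^{-1},e^{-2},\dots,e^{-n})$, for an integer $e\ge2$. The polarization has type $(1,\dots,1,e^n)$ and $P$ is a unit cube. As $M$ has a triangular basis with diagonal entries $1/e$, we get $\mu(\lambda)=1/e$. So conditions on $\mu$ do apply to primitive polarizations. The role of $\mu$ is like that of the basepoint-freeness threshold in \cite{JP}.
\end{eg}

\section{Separation of points}\label{sec:sep}

We now prove the tropical form of Theorem~B. Fix $k\ge1$ and $v_0,\dots,v_k\in N_\R$ with distinct images in $\Sigma$.

\begin{defn}
The datum $(\lambda,\ell)$ \emph{separates} these points if $(\theta_{b_j}(v_i))_{j,i}$ is tropically nonsingular for some $b_0,\dots,b_k\in\cB$. It separates them \emph{strongly} if there are $b_j\in\cB$ and $t_j\in\R$ such that
\[ \theta_{b_j}(v_j)-t_j<\theta_{b_j}(v_i)-t_i\qquad(i\ne j), \]
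and the minimum \eqref{eq:theta} defining each $\theta_{b_j}(v_j)$ is attained once.
\end{defn}

Strong separation implies separation, by summing the inequalities along a permutation. For $k=1$, separation means that $\varphi(v_0)\ne\varphi(v_1)$.

\subsection{Periodic power diagrams}
For $t\in\R^{k+1}$ consider the affine functions
\[ y\longmapsto\tfrac12Q(\alpha)+\ang{y,\alpha}-t_i\qquad(0\le i\le k,\ \alpha\in v_i+M') \]
on $M_\R$. Their slopes $\alpha$ are distinct. The \emph{cell} of $\alpha$ is the set where its function is minimal. Let $C_j(t)=C_j^Q(t)$ be the cell of $v_j$. The following properties are direct from the definition.
\begin{enumerate}
\item[(a)] $C_j(t)$ is a possibly empty polytope in $P-\lambda v_j$, and the cell of $v_j+m$ is $C_j(t)-\lambda m$. The cells tile $M_\R$, so $\sum_j\vol C_j(t)=\vol P$.
\item[(b)] The inequalities defining $C_j$ are linear in $(Q,t,y)$. In particular,
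$C_j^{Q}(t)+C_j^{Q'}(t')\subset C_j^{Q+Q'}(t+t')$ and $C_j^{dQ}(dt)=d\,C^Q_j(t)$.
\item[(c)] If the interior of every $C_j(t)$ meets $\ell+M$, then $(\lambda,\ell)$ separates the points strongly. Indeed, all defining inequalities are strict at an interior point $\ell+b_j$. Now use \eqref{eq:square}, which also shows that changing $b_j$ modulo $\lambda M'$ only adds a constant to $\theta_{b_j}$.
\end{enumerate}

A \emph{size} is a Hausdorff-continuous function on compact convex subsets of $M_\R$ which is positive on sets with nonempty interior and zero on the others. The empty set has size zero.

\begin{lem}\label{lem:equal}
For any size there is a $t$ for which $C_0(t),\dots,C_k(t)$ have equal size.
\end{lem}

\begin{proof}
Locally in $t$, the polytope $C_j(t)$ is cut out by finitely many inequalities with fixed normals. So it varies continuously on the closed set where it is nonempty, and it has empty interior at the boundary of that set. Its size is therefore continuous in $t$.

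Consider the simplex $\{t_i\ge0,\ \sum t_i=T\}$. The differences $\Theta(\cdot,v_i)-\Theta(\cdot,v_j)$ are bounded, so for large $T$ the cell $C_j(t)$ is empty on the face $t_j=0$. Let $Z_j$ be the closed subset of the simplex where $C_j(t)$ has the largest size. The $Z_j$ cover the simplex, and $Z_j$ misses the face $t_j=0$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point.
\end{proof}

Let $r(C)$ be the largest $r$ such that $C$ contains a translate of $rP$. This is a size. The next lemma is a periodic version of a theorem of Akopyan and Karasev \cite[Theorem~2.3]{AK}, and we follow their method.

\begin{lem}\label{lem:kadets}
We have $\sum_jr(C_j(t))\ge1$ for all $t$.
\end{lem}

\begin{proof}
We use induction on the number of points. For one point the cell is a translate of $P$. If some $C_j(t)$ has empty interior, deleting $v_j$ does not change the other cells, and induction applies.

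Otherwise normalize $\sum t_j=0$, and let $Y$ be the set of normalized weights for which all cells are nonempty. It is compact and convex, and $t$ is an interior point. By (b), each $r(C_j(\cdot))$ is concave on $Y$. At each boundary point of $Y$ some cell has empty interior, so the inequality holds there. By concavity it holds at $t$.
\end{proof}

\subsection{The separation theorem}
For $C\subset M_\R$, let $\nu(C)$ be the Haar probability measure of its image in the torus $M_\R/M$. The interior of a cell embeds in $M_\R/\lambda M'$, which covers this torus. Hence
\begin{equation}\label{eq:nu}
 \nu(C_j(t))\ge\vol C_j(t)/\vol P.
\end{equation}
We use two theorems of Kneser \cite{Kn2}, for compact sets $C,C'$ of positive measure. The first, due to Macbeath \cite{Mac} in the case of tori, is
\begin{equation}\label{eq:kneser}
 \nu(C+C')\ge\min\{1,\nu(C)+\nu(C')\}.
\end{equation}
The second says that if $\nu(C+C')=\nu(C)+\nu(C')<1$, then the image of $C$ is, up to a null set, the inverse image of a closed arc under a nontrivial character $M_\R/M\to\R/\Z$. We also note that if $C,C'$ are convex and $\nu(C)+\nu(C')>1$, then the interior of $C+C'$ maps onto the torus, by the pigeonhole principle.

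\begin{thm}\label{thm:sep}
The datum $(\lambda,\ell)$ strongly separates any $k+1$ distinct points of $\Sigma$ in each of the following cases:
\begin{enumerate}
\item $\lambda$ is a sum of $k+2$ polarizations;
\item $\mu(\lambda)<1/(k+1)$;
\item $k\ge2$ and $\lambda=(k+1)\lambda_0$, where the polarization $\lambda_0$ has no principal component of dimension one.
\end{enumerate}
If $\lambda=(k+1)\lambda_0$ and $\lambda_0$ does have such a component, then some $k+1$ distinct points are not separated.
\end{thm}

\begin{proof}
Put $d=k+1$. In cases (1)--(3) we verify the hypothesis of (c).

(1) For each summand $\lambda_i$, apply Lemma~\ref{lem:equal} to the volume. By (a) and \eqref{eq:nu}, this gives cells $C_{j,i}$ with $\nu(C_{j,i})\ge1/d$. By \eqref{eq:kneser}, $\nu(C_{j,1}+\dots+C_{j,d})=1$. So the interior of $C_{j,1}+\dots+C_{j,d+1}$ maps onto the torus. By (b), this sum lies in the $j$-th cell for $\lambda$ and the sum of the weights.

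(2) By Lemmas~\ref{lem:equal} and~\ref{lem:kadets}, there is a $t$ for which each $C_j(t)$ contains a translate of $P/d$. Its interior then contains a translate of $\mu(\lambda)P$, and so meets $\ell+M$.

(3) Here $P$ and the cells are those of $\lambda_0$. Apply Lemma~\ref{lem:equal} to the size
\[ C\longmapsto\max\Big\{\frac{\vol C}{\vol P},\ \frac{\nu(2C)+\nu((d-2)C)}{d}\Big\}. \]
By (a), the common size of the resulting cells $C_j$ is at least $1/d$. If it is larger, then \eqref{eq:nu} and \eqref{eq:kneser} give $\nu(2C_j)+\nu((d-2)C_j)>1$ for every $j$. The interior of each $dC_j$ then maps onto the torus, and (b) finishes the proof.

Suppose instead that the common size is $1/d$. We construct a principal component of dimension one. All cells have volume $\vol P/d$, and \eqref{eq:nu} and \eqref{eq:kneser} force $\nu(C_j)=1/d$ and $\nu(2C_j)=2/d<1$. By Kneser's second theorem,
\[ C_j+M=\{y:\ang{y,\xi_j}\in I_j+\Z\} \]
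for some $\xi_j\in N\setminus\{0\}$ and a closed interval $I_j$ of length $1/d$. There is no exceptional null set, since both sides are closures of their interiors. The vector $\xi_j$ is primitive because $C_j$ is connected. The closed subset $C_j+\lambda_0M'$ of $C_j+M$ has the same density, so the two sets are equal. For different $j$ they have disjoint interiors, so we may take all $\xi_j$ equal to one vector $\xi$.

Thus $M_\R$ is cut into parallel slabs. Each slab is tiled by translates of a single $C_j$, and the index $j$ repeats with period $d$. If two cells of one slab differ by $\lambda_0m$, then the integer $\ang{\lambda_0m,\xi}=\ang{\lambda_0\xi,m}$ is zero. So the difference of their affine functions is constant in the direction $\lambda_0\xi$, and a general line in this direction meets only one cell of each slab. When the line passes to the next slab it crosses a wall on which $\ang{\cdot,\xi}$ is constant, so the slope changes by a multiple of $\xi$.

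After $d$ crossings we obtain $m\in M'\cap\R\xi$ with $\ang{\lambda_0m,\xi}=1$. For $u\in M$, the orthogonal projection of $\lambda_0^{-1}u$ to $\R m$ is then $\ang{u,\xi}m\in\Z m$. As $M'\subset\lambda_0^{-1}M$, the lattice $\Z m$ is an orthogonal summand of $M'$, and $\R m$ is a principal component. This contradicts the hypothesis.

For the last assertion, let $\Z m$ be the lattice of a principal component of $\lambda_0$. Take $v_j=o+\frac{j+1/2}{d}\,m$. By \eqref{eq:F}, up to row and column constants and a common positive factor,
\[ \theta_b(v_j)=\operatorname{dist}\Big(\frac{i+j+1/2}{d},\,\Z\Big)^2, \]
where $i\in\Z/d$ depends on $b$. A $d\times d$ submatrix either repeats a row or has one row for each $i$. In the second case its smallest entry occurs along both permutations $j=-i$ and $j=-i-1$. In either case it is tropically singular.
\end{proof}

\section{Tropical theta functions of level two}\label{sec:two}

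The classical study of level two factors a sum of two translates of the theta divisor into irreducible components. Tropical divisors do not factor uniquely: three suitable translates of the regular honeycomb add up to three families of parallel lines. In this section we prove a substitute and use it to find the fibers of the theta map.

\subsection{A rigidity theorem}
Write $\Delta_xF(a)=F(a+x)-F(a)$.

\begin{thm}\label{thm:rigid}
Let $x,y\in N_\R$. Then $\Delta_x\Delta_yF$ vanishes identically if and only if, for every component $V_i$, we have $\pr_ix\in M_i'$ or $\pr_iy\in M_i'$.
\end{thm}

Magazinov \cite[\S1.4]{Mag} proved that a Voronoi cell is a product if its facet vectors lie in two hyperplanes. By Lemma~\ref{lem:facets} below, this is the corresponding statement for derivatives. We borrow his idea of stretching the metric, but do not use his theorem. In this subsection $x\cdot y=Q(x,y)$ and $|x|^2=Q(x)$.

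\begin{lem}\label{lem:line}
If $\Delta_x\Delta_yF=0$ and $x\in\cV$, then $\Delta_yF$ is invariant under translation by $\R x$.
\end{lem}

\begin{proof}
The function $g=\Delta_xF$ is periodic under $M'$ and under $y$. For $p\in\cV$ we have
\[ g(p)=\min_{\alpha\in x+M'}\big\{p\cdot\alpha+\tfrac12|\alpha|^2\big\},\qquad
 \Delta_yF(p)=\min_{\beta\in y+M'}\big\{p\cdot\beta+\tfrac12|\beta|^2\big\}. \]
In particular $g$ is concave on $\cV$. It suffices to show that $\beta\cdot x=0$ whenever $\beta$ attains the second minimum on a nonempty open set.

For $p$ in that set, $p$ and $p+\beta$ are interior to $\cV$. Since $\cV$ is convex and symmetric, so are $\pm\beta/2$. Thus $t\mapsto g(t\beta)$ is concave on a neighborhood of $[-\frac12,\frac12]$. It has period $1$, so it is concave and bounded on $\R$, hence constant. As $x\in\cV$, for $|t|\le\frac12$ we get
\[ \tfrac12|x|^2=g(0)=g(t\beta)\le t\,\beta\cdot x+\tfrac12|x|^2. \]
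Therefore $\beta\cdot x=0$.
\end{proof}

Fix $y\in N_\R$. For any positive definite form $Q$ on $N_\R$, not necessarily a polarization, define the linear subspace
\[ W(Q)=\{w:\ \Delta_{sw}\Delta_{ty}F=0\text{ for all }s,t\in\R\}. \]
A vector $r\in M'$ is a \emph{facet vector} if $\cV\cap(\cV+r)$ is a facet of $\cV$. By Voronoi's criterion \cite{CS}, a nonzero $r$ is a facet vector exactly when $\pm r$ are the only shortest vectors of $r+2M'$.

\begin{lem}\label{lem:facets}
We have $w\in W(Q)$ if and only if $(r\cdot w)(r\cdot y)=0$ for all facet vectors $r$. Moreover $y$ is orthogonal to $W(Q)$.
\end{lem}

\begin{proof}
The condition $w\in W(Q)$ says that the distribution $\partial_w\partial_yF$ vanishes. On $\cV+m$ the gradient of $F$ at $a$ is $a-m$. Hence
\[ \partial_w\partial_yF=w\cdot y-\sum_{\pm r}\frac{(r\cdot w)(r\cdot y)}{|r|}\,\omega_r, \]
where $\omega_r$ is the area measure on the $M'$-translates of the facet normal to $r$. Lebesgue measure and the $\omega_r$ are mutually singular, so the left side vanishes exactly when all coefficients do. If the sum vanishes, then so does the constant $w\cdot y$, because the left side has mean zero on $\Sigma$.
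\end{proof}

\begin{lem}\label{lem:stretch}
Let $\pi$ be the orthogonal projection onto $W=W(Q)$. Let $H$ be a quadratic form on $W$ such that $Q'=Q+H\circ\pi$ is positive definite. Then $W(Q')=W$.
\end{lem}

\begin{proof}
Put $Q_s=Q+sH\circ\pi$ for $s\in[0,1]$. For each $Q_s$ the orthogonal projection onto $W$ is $\pi$, and $Q_s(\cdot,y)=Q(\cdot,y)$. Let $J$ be the set of $s$ with $W\subset W(Q_s)$. It contains $0$, and it is closed because $F$ depends continuously on the form. We show that it is open.

Let $s_0\in J$, and let dots and $F$ now refer to $Q_{s_0}$. Take $s$ so close to $s_0$ that, in every class of $M'/2M'$, the $Q_s$-shortest vectors are $Q_{s_0}$-shortest. Suppose that $s\notin J$. By Lemma~\ref{lem:facets}, $Q_s$ has a facet vector $r$ with $\pi r\ne0$ and $r\cdot y>0$. Let $D=-D$ be the set of $Q_{s_0}$-shortest vectors of $r+2M'$, so that $r\in D$. Put $h(z)=\max_{r'\in D}r'\cdot z$. For small $z$,
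\[ F(\tfrac12r+z)=\tfrac18|r|^2+\tfrac12|z|^2-\tfrac12h(z). \]
Since $s_0\in J$ and $y\perp W$, we get $\Delta_w\Delta_{ty}h(z)=0$ for small $z$, small $t$ and small $w\in W$. By homogeneity this holds for all of them. So $\Delta_{ty}h$ is $W$-invariant for every $t$.

The vectors of $D$ have equal length, so $h(z)=r\cdot z$ near $z=r$. Choose $t\ll0$ such that every maximizer for $h(r+ty)$ minimizes $r'\cdot y$ on $D$. For general $z$ near $r$, the value $h(z+ty)$ has a single maximizer $r'$, and $r'\cdot y\le-r\cdot y<0$. The gradient of $\Delta_{ty}h$ at $z$ is $r'-r$. It is orthogonal to $W$, so $\pi r'=\pi r$, and hence $Q_s(r')=Q_s(r)$. But $r'\ne r$ because $r'\cdot y<0$, and $r'\ne-r$ because $\pi r\ne0$. This contradicts Voronoi's criterion.

Thus $J=[0,1]$ and $W\subset W(Q')$. It follows that $\pi$ factors through the $Q'$-orthogonal projection onto $W(Q')$. So the inclusion just proved applies to $Q'$ and $Q=Q'-H\circ\pi$, and gives $W(Q')\subset W$.
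\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The function $\Delta_x\Delta_yF$ is a sum of functions on the tori $V_i/M'_i$, each of mean zero. It vanishes exactly when each of them does. The stated condition is therefore sufficient, and it remains to show that $M'$ is decomposable if $\Delta_x\Delta_yF=0$ with $x,y\notin M'$.

We may take $x,y\in\cV\setminus\{0\}$. Lemma~\ref{lem:line} gives $\Delta_{sx}\Delta_yF=0$ for all $s$. Applied again with the roles exchanged, it gives $x\in W=W(Q)$. Since $y\perp W$, the subspace $W$ is nonzero and proper.

Let $m\in M'$ and $w=\pi m$. For $s>0$ put $Q_s=Q+sQ\circ\pi$, and let $m_s\in M'$ be a $Q_s$-nearest lattice point to $w$. By Lemma~\ref{lem:stretch}, $w\in W(Q_s)$. Apply Lemma~\ref{lem:line} for the form $Q_s$ to the pairs $(w-m_s,\,ty)$, $t\in\R$. It shows that $w-m_s\in W(Q_s)=W$. Hence
\[ (1+s)\,Q(w-m_s)=Q_s(w-m_s)\le Q_s(w-m)=Q(w-m). \]
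Letting $s\to\infty$ gives $w\in M'$. So $\pi M'\subset M'$, and $M'=(M'\cap W)\oplus(M'\cap W^\perp)$.
\end{proof}

\subsection{The fibers of the theta map}
\begin{thm}\label{thm:fibers}\leavevmode
\begin{enumerate}
\item Let $\varphi$ be the tropical theta map of $(\lambda_1+\lambda_2,\ell)$, where $\lambda_1,\lambda_2$ are polarizations. If $\varphi(v)=\varphi(w)$, then modulo $M'$ the vector $w-v$ lies in the sum of the principal components of $\lambda_1$. The same holds for $\lambda_2$.
\item For any datum $(\lambda,\ell)$, the fibers of the tropical theta map of $(2\lambda,2\ell)$ are the orbits of the group $G$ of $(\lambda,\ell)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Q_i$, $\Theta_i$, $F^{(i)}$ belong to $\lambda_i$, and let $\Theta$ belong to $\lambda_1+\lambda_2$. Grouping pairs $\alpha_1,\alpha_2\in v+M'$ according to $m=\alpha_2-\alpha_1$ gives the addition formula
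\[ \Theta_1(y_1,v)+\Theta_2(y_2,v)=\min_{m\in M'}\big\{\tfrac12Q_2(m)+\ang{y_2,m}+\Theta(y_1+y_2+\lambda_2m,\,v)\big\}. \]
By hypothesis, $\Theta(\cdot,w)-\Theta(\cdot,v)$ equals a constant $\kappa$ on $\ell+M$. Put $g_i=\Theta_i(\cdot,w)-\Theta_i(\cdot,v)$. Then
\begin{equation}\label{eq:pexider}
 g_1(y_1)+g_2(y_2)=\kappa\qquad\text{whenever }y_1+y_2\in\ell+M.
\end{equation}
So $g_1$ is $M$-periodic. By \eqref{eq:square}, $g_1(\lambda_1a)=\Delta_{w-v}F^{(1)}(a+v)$. Thus $\Delta_{w-v}\Delta_zF^{(1)}=0$ for all $z\in\lambda_1^{-1}M$. If the component $V_i$ of $\lambda_1$ is not principal, we can choose $z$ with $\pr_iz\notin M'_i$. Theorem~\ref{thm:rigid} then gives $\pr_i(w-v)\in M'_i$.

(2) Let $F$ belong to $\lambda$. By \eqref{eq:F}, the coordinates of $\varphi(v)$ are $2F(v-o+\frac12\lambda^{-1}b)$, up to constants. If $V_i$ is principal, then $\pr_i(\frac12\lambda^{-1}b)\in\frac12M'_i$. Since $F_i$ is even and periodic, $\varphi$ is $G$-invariant.

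Conversely let $\varphi(v)=\varphi(w)$, and put $v'=v-o$, $w'=w-o$. Apply \eqref{eq:pexider} for the datum $(\lambda+\lambda,2\ell)$ with $y_1=\ell+\lambda a$ and $y_2=\ell-\lambda a$. We get
\[ F(a+w')+F(a-w')-F(a+v')-F(a-v')=\kappa\qquad\text{for all }a. \]
Integration over $\Sigma$ shows that $\kappa=0$. Replacing $a$ by $a+w'$ gives $\Delta_{w'+v'}\Delta_{w'-v'}F=0$. By Theorem~\ref{thm:rigid}, $\pr_iw'\equiv\pm\pr_iv'$ modulo $M'_i$ for each $i$. By (1), the sign can be taken positive when $V_i$ is not principal.
\end{proof}

\begin{rem}
When $\lambda_1\ne\lambda_2$, part (1) is only a necessary condition. We do not determine the fibers in that case.
\end{rem}

\section{Tropicalization of complete systems of theta functions}\label{sec:na}

We recall what we need of the uniformization theory, construct theta bases, and deduce Theorems~A and~B.

\subsection{Uniformization}
We have $A^\an=E^\an/M'$, where $q\colon E\to B$ is an extension of an abelian variety with good reduction by the torus with character lattice $M$. The map $\trop\colon E^\an\to N_\R$ identifies $M'$ with a lattice. It induces $\tau\colon A^\an\to\Sigma=N_\R/M'$, and both maps have a canonical section $\sigma$. Rigidified line bundles on $B$ have canonical models on the abelian $R$-scheme $\mathfrak B$ extending $B$, hence canonical metrics $\|\cdot\|$. Let $\eta\in B^\an$ be the unique point reducing to the generic point of the special fiber. It is fixed by translations by $B(K)$.

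The following facts are \cite[Proposition~5.2, Theorems~6.7 and~6.13]{BL} and \cite[\S\S3--4]{FRSS}.
\begin{enumerate}
\item[(U1)] An ample rigidified line bundle $L_A$ is described by a triple $(L,\lambda,c)$. Here $L$ is ample on $B$, the map $\lambda$ is a polarization, and $-\log\|c\|=c_{\trop}$ for a datum $(\lambda,\ell)$. Another choice of triple changes $\ell$ by an element of $M$. Tensor products correspond to sums of data. We have $h^0(L_A)=[M:\lambda M']\,h^0(L)$. The numbers $c_{\trop}(m)$ and $\ang{u,m}$ lie in $\Gamma$ for $m\in M'$ and $u\in M$.
\item[(U2)] A section $f$ of $L_A$, or \emph{theta function}, has a Fourier expansion $\sum_{u\in M}a_u\otimes e_u$ on $E^\an$. Here $a_u\in H^0(B,L_u)$ for a line bundle $L_u$ algebraically equivalent to $L$, and $-\log\|e_u(x)\|=\ang{u,\trop x}$. For $z\in B^\an$ and $m\in M'$,
\[ -\log\|a_{u+\lambda m}(z)\|=c_{\trop}(m)+\ang{u,m}-\log\|a_u(z+q(m))\|. \]
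\item[(U3)] The tropicalization $f_{\trop}(v)=-\log\|f(\sigma(v))\|$ is equal to
$\min_u\{-\log\|a_u(\eta)\|+\ang{u,v}\}$. It takes products to sums.
\end{enumerate}

\subsection{Theta bases}
By (U2), the map $H^0(A,L_A)\to\bigoplus_{b\in\cB}H^0(B,L_b)$ sending $f$ to $(a_b)_b$ is injective. By (U1) it is bijective. The canonical model of $L_b$ is ample on both fibers of $\mathfrak B$, so it has no higher cohomology. Its sections therefore form a free $R$-module whose formation commutes with reduction. Choose an $R$-basis $(a_{b,i})_i$ of this module.

\begin{defn}
Let $f_{b,i}$ be the theta function with $a_b=a_{b,i}$ and $a_{b'}=0$ for the other $b'\in\cB$. We call $(f_{b,i})$ a \emph{theta basis} of $L_A$. It defines a rational map from $A$ to projective space. We write $\vartheta$ for the induced map from $A^\an$, away from the base locus, to tropical projective space.
\end{defn}

Part (1) of the next proposition is essentially the lifting theorem of \cite{KY1}.

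\begin{prop}\label{prop:basis}\leavevmode
\begin{enumerate}
\item For $\gamma_{b,i}\in K$ we have $\big(\sum\gamma_{b,i}f_{b,i}\big)_{\trop}=\min_{b,i}\{\val\gamma_{b,i}+\theta_b\}$.
\item If $x\in E^\an$ and $v=\trop x$, then $-\log\|f_{b,i}(x)\|\ge\theta_b(v)$.
\item Suppose that $B=0$, or that $L_A$ is a tensor product of two ample bundles. If the minimum defining $\theta_b(v)$ is attained once, then equality holds in \textup{(2)} for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The reductions of the $a_{b,i}$ are linearly independent, so $\|\sum_i\gamma_{b,i}a_{b,i}(\eta)\|=\max_i|\gamma_{b,i}|$. With (U2) and (U3) this gives (1). We have $\|a_{b,i}\|\le1$ on $B^\an$. So the valuation at $x$ of each Fourier term of $f_{b,i}$ is at least the corresponding term of \eqref{eq:theta}, which gives (2).

Under the hypothesis of (3), the reduction of $L_b$ is globally generated. This is trivial if $B=0$. Otherwise it is a product of two ample bundles $\mathcal O(D_1)\otimes\mathcal O(D_2)$ with $D_1,D_2$ effective, and the argument of \cite[Theorem~1.1]{BS1} works in any characteristic. Namely, the linear system contains $T_{x_1}^*D_1+T_{x_2}^*D_2$ whenever $\phi_{D_1}(x_1)+\phi_{D_2}(x_2)=0$, and a general such divisor avoids a given point because the $\phi_{D_i}$ are isogenies.

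Let $m$ be the unique minimizer in \eqref{eq:theta}. By global generation, $\|a_{b,i}(q(x)+q(m))\|=1$ for some $i$. The corresponding Fourier term of $f_{b,i}$ has valuation $\theta_b(v)$ at $x$, and all the others have larger valuation.
\end{proof}

\begin{eg}
If $A$ has toric reduction, then $B=0$ and there is one function for each $b$, namely $f_b=\sum_{m\in M'}c(m)\,\chi^b(m)\,\chi^{b+\lambda m}$. This recovers (*).
\end{eg}

\subsection{The embedding theorems}
\begin{thm}\label{thm:A}
Let $L_A$ be ample, with datum $(\lambda,\ell)$.
\begin{enumerate}
\item The map $\vartheta\circ\sigma$ on $\Sigma$ is unimodular if $L_A$ is a tensor product of two ample bundles, or if $\mu(\lambda)\le\frac12$.
\item It is faithful if $L_A$ is a tensor product of three ample bundles, or if $\mu(\lambda)<\frac12$. It is also faithful if $L_A$ is a tensor product of two ample bundles, one of which induces a polarization without principal components.
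\item If $L_A$ is the square of an ample bundle, the fibers of $\vartheta\circ\sigma$ are the orbits of the group $G$ of that bundle.
\end{enumerate}
The tropicalization of $\Sigma$ by any other tuple of nonzero sections of $L_A$ factors through $\vartheta\circ\sigma$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:basis}(1), the last assertion holds and $\vartheta\circ\sigma$ is $\varphi$ with its coordinates repeated. Now apply Theorem~\ref{thm:unimod}, Theorem~\ref{thm:sep} with $k=1$, and Theorem~\ref{thm:fibers}.
\end{proof}

\begin{thm}\label{thm:B}
Suppose that $B=0$ or that $L_A$ is a tensor product of two ample bundles. Suppose that $\lambda$ satisfies one of the conditions \textup{(1)--(3)} of Theorem~\ref{thm:sep}. Let $x_0,\dots,x_k\in E^\an$ have distinct images in $\Sigma$. Then there are members $f_0,\dots,f_k$ of the theta basis such that the matrix $w_{ji}=-\log\|f_j(x_i)\|$ is tropically nonsingular.
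\end{thm}

\begin{proof}
Let $b_j$ and $t_j$ strongly separate the points $v_j=\trop x_j$. By Proposition~\ref{prop:basis}(3), we can choose $f_j=f_{b_j,i_j}$ with $w_{jj}=\theta_{b_j}(v_j)$. Proposition~\ref{prop:basis}(2) gives $w_{jj}-t_j<w_{ji}-t_i$ for $i\ne j$. So the identity is the only minimizing permutation.
\end{proof}

The ``only if'' part of Theorem~B follows from the last assertion of Theorem~\ref{thm:sep}, applied to points of the skeleton.

\begin{cor}
If $L_A$ is a tensor product of three ample bundles, there is a continuous map $\rho\colon\vartheta(A^\an)\to\Sigma$ with $\rho\circ\vartheta=\tau$. In particular, $\Sigma$ is a retract of the tropicalization of $A$ in the embedding given by a theta basis.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:B} with $k=1$, the map $\tau$ is constant on the fibers of $\vartheta$. Since $A^\an$ is compact and tropical projective space is Hausdorff, $\vartheta$ is a quotient map onto its image.
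\end{proof}

\section{Application to rational functions}\label{sec:rat}

We use Theorem~\ref{thm:A} to realize any prescribed function on $\Sigma$. For $h\in K(A)^\times$ put $h_{\trop}=-\log|h|\circ\sigma$.

\subsection{Lifting piecewise affine functions}
Fix an ample bundle $L_A$, with group $G$, and an integer $d\ge2$. Let $f_b=f_{b,1}$ and $\theta_b$ belong to $L_A^{\otimes d}$. A nonzero homogeneous polynomial $H=\sum_I\gamma_IX^I$ is \emph{cancellation-free} if
\[ H\big((f_b)_b\big)_{\trop}=\min_I\Big\{\val\gamma_I+\sum_bI_b\theta_b\Big\}. \]

\begin{thm}\label{thm:C}
For a function $\psi\colon\Sigma\to\R$ the following are equivalent.
\begin{enumerate}
\item $\psi$ is piecewise integral affine and $\Gamma$-rational, and it is $G$-invariant if $d=2$.
\item $\psi=h_{\trop}$ for $h=H_1((f_b)_b)/H_2((f_b)_b)$, where $H_1,H_2$ are cancellation-free of the same degree.
\end{enumerate}
The functions $h_{\trop}$ with $h\in K(A)^\times$ are exactly the $\Gamma$-rational piecewise integral affine functions.
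\end{thm}

\begin{proof}
By (U1) and Theorem~\ref{thm:A}(3), (2) implies (1). Assume (1). Regard $\varphi$ as a map to $\R^{|\cB|-1}$ with coordinates $\theta_b-\theta_{b_0}$. By Theorem~\ref{thm:A}, $\varphi$ is unimodular and $\psi$ is constant on its fibers.

Call a polytope $\Gamma$-rational if it is defined by inequalities with integer slopes and constants in $\Gamma$. Choose such a polytope $\Pi\subset N_\R$ mapping onto $\Sigma$. Cut it into finitely many $\Gamma$-rational $n$-dimensional polytopes $\Pi_i$ on which $\psi$ and all $\theta_b$ are affine. By unimodularity, $\psi=\alpha_i\circ\varphi$ on $\Pi_i$ for an affine function $\alpha_i$ with integer slopes and constant in $\Gamma$. The polytope $\varphi(\Pi_i)$ is $\Gamma$-rational. So it is the zero set of a function $\beta_i\ge0$ which is a maximum of finitely many affine functions of that kind.

As $\psi$ is constant on fibers, $\alpha_i\circ\varphi-\psi$ vanishes wherever $\beta_i\circ\varphi$ does. Both are piecewise affine on $\Pi$. Comparing them at the vertices of a common subdivision, we find an integer $C>0$ with $|\alpha_i\circ\varphi-\psi|\le C\beta_i\circ\varphi$ for all $i$. Hence
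\[ \psi=\big(\min_i\{\alpha_i+C\beta_i\}\big)\circ\varphi. \]
Differences of tropical polynomials are closed under sums, differences, minima and maxima. After homogenizing, we get $\psi=T_1-T_2$, where each $T_j$ has the form $\min_I\{\val\gamma_I+\sum_bI_b\theta_b\}$ with all multi-indices $I$ of one degree $e\ge1$.

It remains to lift $T_j$. Expand each $\gamma_I\prod_bf_b^{I_b}$ in a theta basis of $L_A^{\otimes de}$, and consider $\sum_I\epsilon_I\gamma_I\prod_bf_b^{I_b}$ with $\epsilon_I\in R^\times$. The valuation of each coordinate of this sum is the least valuation of its summands, provided that the vector of residues of the $\epsilon_I$ avoids finitely many hyperplanes. This can be arranged because the residue field is infinite. By Proposition~\ref{prop:basis}(1), the sum then tropicalizes to $T_j$. This proves (2).

Finally, every $h\in K(A)^\times$ is a ratio of two sections of a power of $L_A$. So $h_{\trop}$ is $\Gamma$-rational and piecewise integral affine by Proposition~\ref{prop:basis}(1). The converse is the case $d=3$.
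\end{proof}

In particular, the conclusion of \cite[Theorem~C]{FRSS} holds for any two $\Gamma$-rational tropical theta functions with the same automorphy factor, even if their polarization does not come from $A$.

\subsection{Kummer varieties}
\begin{cor}\label{cor:kummer}
Suppose that $K$ does not have characteristic $2$, and that $L_A$ is symmetric and defines a principal polarization. A theta basis of $L_A^{\otimes2}$ tropicalizes the skeleton $\Sigma/\{\pm1\}$ of the Kummer variety $A/\{\pm1\}$ unimodularly. It does so injectively if and only if $(M',Q)$ is indecomposable. In that case, every even $\Gamma$-rational piecewise integral affine function on $\Sigma$ is the tropicalization of a rational function on $A/\{\pm1\}$.
\end{cor}

\begin{proof}
All sections of $L_A^{\otimes2}$ are even, by the inverse formula of \cite[\S3]{Mu}. We have $\lambda M'=M$, so every component is principal. The pullback $(-1)^*L_A$ has datum $(\lambda,-\ell)$, so symmetry and (U1) give $2\ell\in M$, that is, $2o\in M'$. Thus $G$ is the group of all sign changes of the components. It equals $\{\pm1\}$ exactly when there is one component. Now apply Theorems~\ref{thm:A} and~\ref{thm:C} with $d=2$.
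\end{proof}

For $\dim A=\dim\Sigma=2$, the embedding in Corollary~\ref{cor:kummer} is that of \cite[Theorem~1.3]{KY2}.

\end{document}
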